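\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,parskip,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Independence of monotonicity conditions for MFG]{A short proof of the independence of four monotonicity conditions for Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graber and M\'esz\'aros introduced two monotonicity conditions for mean field games and compared them with Lasry--Lions and displacement monotonicity. Their main result is that none of the four implies another. We give a short elementary proof, by writing down four final costs each of which satisfies exactly one condition. All four depend on the population only through its second moment, and every failure is detected by measures with at most two atoms. The proof also removes a restriction on the initial measure that the original argument needed in one case.
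\end{abstract}

\maketitle

\section{Introduction}

The theory of mean field games goes back to \cite{LL,HMC}. When the time horizon is long, a proof that the Nash equilibrium is unique usually needs some form of monotonicity. The two classical choices are the Lasry--Lions condition \eqref{LL} of \cite{LL} and displacement monotonicity \eqref{D}, developed in \cite{A,GMMZ,MM}. Graber and M\'esz\'aros \cite{GM} added two conditions on the best response of the crowd. Condition \eqref{S} observes this response through a parameter on which the cost depends, and condition \eqref{L2} observes it through square integrable random variables.

The main theorem of \cite{GM}, which occupies Section 4 of that paper, says that all twelve implications between these conditions are false. Its proof takes the comparison of \eqref{LL} with \eqref{D} from the literature and treats the other cases with five separate families of examples. These are checked using second order characterizations of monotonicity on the Wasserstein space and derivatives of the response maps. In one case the conclusion is conditional. The example separating \eqref{L2} from \eqref{S} is shown to satisfy \eqref{L2} only under a bound on the second moment of the initial measure, and the unrestricted question is left open \cite[Section 4.4]{GM}. Graber and Matter \cite{GMa} later separated the parameter condition from \eqref{LL} and \eqref{D} for games of controls, but we know of no other proof of the whole theorem. This leads to the following question:
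\begin{quotation}
Can all four conditions be separated by direct inspection, within one elementary class of games?
\end{quotation}

\subsection*{Our contributions}

Theorem \ref{thm:main} shows that they can. For each condition, and in every dimension, we give a game that satisfies this condition and violates the other three. There is no restriction on the initial measure or the horizon, so the open case is settled as well. As in \cite{GM}, we also exclude the reversed forms of \eqref{S} and \eqref{L2}.

The simplification comes from using one parameter, $\sigma=1+\E|X|^2$, in all four games. Its square root is the Hilbert norm of the pair $(1,X)$. A norm is convex, which gives \eqref{D} in one game, and it is $1$-Lipschitz, which gives \eqref{L2} in another. The remaining two positive statements follow from the monotonicity of a function of one real variable. Eight of the twelve failures are detected by constants, and the other four by random variables with at most two values. We use no Wasserstein derivatives, no linearization of the response, and no result of \cite{GM}.

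Several ingredients are borrowed. Our displacement monotone cost is a variant of the one in \cite[Section 4.2]{GM}. Playing two responses against each other is the idea of \cite[Section 4.1]{GM}, and testing a product coupling on two-point laws is that of \cite[Section 4.5]{GM}. The use of a non-convex cost to separate \eqref{LL} from \eqref{D} appears in \cite{MM}. What we add is the common parameter, the norm argument, the example for \eqref{L2}, and the direct verifications.

Section \ref{sec:setting} gives the definitions and Section \ref{sec:main} gives the proof. Section \ref{sec:uniqueness} and Appendix \ref{sec:appendix} are not needed for it. They recall the link with uniqueness and give a short proof of the companion theorem of \cite{GM} on multiple optimizers.

\section{The setting}\label{sec:setting}

Let $\bH=L^2(\Omega;\R^d)$, where $\Omega$ is an atomless probability space, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. The laws $\mathcal L_X$ of the elements $X\in\bH$ make up the set $\sP_2(\R^d)$ of probability measures with finite second moment. For real $x$ we put $x_\pm=\max\{\pm x,0\}$.

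\subsection{Best responses}

We work in the class of games used in \cite[Section 4]{GM}. The Lagrangian is $\frac12|v|^2$, and the final cost is given in the factored form
\[
G(x,m)=g(x,\sigma_T(m)),\qquad \sigma_T:\sP_2(\R^d)\to\R .
\]
We abbreviate $\sigma_X:=\sigma_T(\mathcal L_X)$. Optimal trajectories have constant velocity. Thus, over a horizon $T>0$, a player who starts at $x$ and expects the parameter $\sigma$ moves to a minimizer of
\begin{equation}\label{eq:cost}
y\mapsto \frac{|y-x|^2}{2T}+g(y,\sigma).
\end{equation}
Given $T$ and an initial state $X_0\in\bH$, we call $Y\in\bH$ a \emph{response} to $X\in\bH$ if, almost surely, $Y$ minimizes \eqref{eq:cost} with $x=X_0$ and $\sigma=\sigma_X$.

\subsection{The four conditions}

\begin{definition}
Conditions \eqref{LL} and \eqref{D} require, respectively, that for all $X,X'\in\bH$,
\begin{gather}
\E\big[g(X,\sigma_X)-g(X,\sigma_{X'})-g(X',\sigma_X)+g(X',\sigma_{X'})\big]\ge0,\tag{LL}\label{LL}\\
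\ip{D_xg(X,\sigma_X)-D_xg(X',\sigma_{X'})}{X-X'}\ge0.\tag{D}\label{D}
\end{gather}
Conditions \eqref{S} and \eqref{L2} require, respectively, that for all $T>0$, all $X_0,X,X'\in\bH$, and all responses $Y$ to $X$ and $Y'$ to $X'$,
\begin{gather}
(\sigma_Y-\sigma_{Y'})(\sigma_X-\sigma_{X'})\le(\sigma_X-\sigma_{X'})^2,\tag{$\sigma$}\label{S}\\
\ip{Y-Y'}{X-X'}\le\|X-X'\|^2.\tag{${\rm L}^2$}\label{L2}
\end{gather}
Reversing these two inequalities defines $-$\eqref{S} and $-$\eqref{L2}. Condition \eqref{LL} holds \emph{strongly} if equality forces $g(\cdot,\sigma_X)=g(\cdot,\sigma_{X'})$. Conditions \eqref{S} and \eqref{L2} hold \emph{strictly} if equality forces $\sigma_X=\sigma_{X'}$ and $X=X'$, respectively.
\end{definition}

By the gluing lemma, two transport plans with the same first marginal can be realized as the laws of $(X_0,Y)$ and $(X_0,Y')$. Hence \eqref{S} agrees with its formulation through measures in \cite{GM}.

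\begin{remark}
Two conventions should be made explicit.
\begin{enumerate}
\item In \eqref{L2} both responses start from the same $X_0$. This is the convention under which the theorem is proved in \cite[Section 4]{GM}. The earlier formula in \cite[Section 2.1]{GM} prescribes only the laws of $Y$ and $Y'$. Read literally, it would make \eqref{L2} fail even for $G=0$: take $Y\ne Y'$ with the law of $X_0$, and $X=Y/2$, $X'=Y'/2$.
\item In \cite[Section 4]{GM} all critical points of \eqref{eq:cost} are admitted as responses, whereas we admit only minimizers. Our proof is valid with either choice. The two coincide in our three convex examples, and in the non-convex one responses are used only to produce violations.
\end{enumerate}
\end{remark}

\section{Monotonicity and uniqueness}\label{sec:uniqueness}

An \emph{equilibrium} with initial measure $m_0$ is the law of a pair $(X_0,Y)$ such that $\mathcal L_{X_0}=m_0$ and $Y$ is a response to itself. We recall the argument of \cite[Section 3]{GM}, which is already short, in our notation.

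\begin{proposition}
Suppose that \eqref{L2} holds strictly, or that \eqref{S} holds strictly and \eqref{eq:cost} never has two minimizers. Then there is at most one equilibrium for each $m_0$ and $T$.
\end{proposition}

\begin{proof}
Realize two equilibria as $(X_0,Y)$ and $(X_0,Y')$. The choice $X=Y$, $X'=Y'$ gives equality in \eqref{L2} and in \eqref{S}. In the first case $Y=Y'$. In the second case $\sigma_Y=\sigma_{Y'}$, so $Y$ and $Y'$ minimize the same function and again coincide.
\end{proof}

Asking for unique minimizers at every horizon essentially forces convexity in $x$. The next statement is \cite[Theorem 3.1]{GM} without its sub-quadratic growth assumption. It is proved in Appendix \ref{sec:appendix}.

\begin{theorem}\label{thm:ties}
Let $\phi:\R^d\to\R$ be continuous, bounded below and not convex. Then there is $t^*>0$ such that, for each $t\ge t^*$, the function $y\mapsto\frac{|y-x|^2}{2t}+\phi(y)$ has more than one minimizer for some $x\in\R^d$.
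\end{theorem}

\section{No condition implies another}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\ge1$. For each of the conditions \eqref{LL}, \eqref{D}, \eqref{S} and \eqref{L2}, there is a game in which this condition holds while the other three fail, as do $-$\eqref{S} and $-$\eqref{L2}. In the respective games, \eqref{LL} holds strongly, and \eqref{S} and \eqref{L2} hold strictly.
\end{theorem}

We take $d=1$ until Section \ref{sec:end}, and fix the parameter
\[
\sigma_T(m)=\int_\R(1+x^2)\,dm(x),\qquad\text{so that}\qquad \sigma_X=1+\|X\|^2 .
\]
Since $\sqrt{\sigma_X}$ is the norm of $(1,X)$ in $\R\times\bH$,
\begin{equation}\label{eq:norm}
X\mapsto\sqrt{\sigma_X}\quad\text{is convex and $1$-Lipschitz on }\bH .
\end{equation}
Here are the four games. Only the values $\sigma\ge1$ are relevant.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c}
\text{condition}&g(x,\sigma)&\text{minimizer of \eqref{eq:cost}}\\ \hline
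\text{\eqref{LL}}&\sin^2(\pi x)+(\sigma-2)_+^2\,x^2&\text{not always unique}\\
\text{\eqref{D}}&\dfrac{x^2}{2\sqrt\sigma}&\dfrac{\sqrt\sigma}{\sqrt\sigma+T}\,x\\
\text{\eqref{S}}&\dfrac{\sigma}{2}\,x_+^2&\dfrac{x_+}{1+T\sigma}-x_-\\
\text{\eqref{L2}}&\dfrac12\,(x-\sqrt\sigma)_+^2&x-\dfrac{T}{1+T}\,(x-\sqrt\sigma)_+
\end{array}
\]
All four costs are $C^1$. The last three are convex in $x$, so the minimizer is the unique solution of $y+TD_xg(y,\sigma)=x$. This gives the third column.

In each game $g\ge0$ and $g(0,\sigma)=D_xg(0,\sigma)=0$. Hence for $X_0=0$ the constant $0$ is a response both to $X=1$ and to $X'=0$. This rules out $-$\eqref{S} and $-$\eqref{L2} in all four games.

Every violation below uses $T=1$, and most use the constants $X_0=x$, $X=a>0$, $X'=0$. Let $y$ and $y'$ be minimizers of \eqref{eq:cost} for $\sigma=1+a^2$ and $\sigma=1$. For these data the four conditions read
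\begin{equation}\label{eq:test}
\begin{aligned}
&\text{\eqref{LL}:}&& g(a,1+a^2)\ge g(a,1),\qquad\qquad
&&\text{\eqref{D}:}&& D_xg(a,1+a^2)\ge0,\\
&\text{\eqref{S}:}&& y^2-(y')^2\le a^2,
&&\text{\eqref{L2}:}&& y-y'\le a .
\end{aligned}
\end{equation}
For the remaining violations, fix an event of probability $\frac12$. We write $[b,c]$ for the random variable equal to $b$ on this event and to $c$ elsewhere.

\subsection{A game satisfying only (LL)}

Let $g=\sin^2(\pi x)+\beta(\sigma)x^2$ with $\beta(\sigma)=(\sigma-2)_+^2$. The left side of \eqref{LL} equals
\[
\big(\beta(\sigma_X)-\beta(\sigma_{X'})\big)(\sigma_X-\sigma_{X'}).
\]
This is non-negative, and it vanishes only if $\beta(\sigma_X)=\beta(\sigma_{X'})$. So \eqref{LL} holds strongly.

We apply \eqref{eq:test} with $a\le1$, where the term containing $\beta$ vanishes. Condition \eqref{D} fails at $a=\frac34$, since $\pi\sin(3\pi/2)<0$. Next take $x=\frac12$. The cost $\frac12(y-\frac12)^2+\sin^2(\pi y)$ is symmetric about $\frac12$, and it is smaller at $0$ than at $\frac12$. It therefore has minimizers $y>y'$ with $y+y'=1$. The number $y^2-(y')^2=y-y'$ is positive and independent of $a$, so \eqref{S} and \eqref{L2} fail for small $a$.

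\subsection{A game satisfying only (D)}

Let $g=x^2/(2\sqrt\sigma)$. Then $D_xg(X,\sigma_X)=X/\sqrt{1+\|X\|^2}$ is the gradient of the convex function \eqref{eq:norm}. So \eqref{D} holds.

We apply \eqref{eq:test} with $a=1$. Condition \eqref{LL} fails because $g(1,2)<g(1,1)$. The minimizers are $y=\frac{\sqrt2}{\sqrt2+1}\,x$ and $y'=\frac12x$. The first coefficient is the larger one, so \eqref{S} and \eqref{L2} fail for large $x$.

\subsection{A game satisfying only \texorpdfstring{$(\sigma)$}{(sigma)}}

Let $g=\frac\sigma2x_+^2$. By the table, the absolute value of the minimizer is non-increasing in $\sigma$. Hence the left side of \eqref{S} is never positive, and \eqref{S} holds strictly.

Take $X=[2,0]$ and $X'=[1,-5]$, so that $\sigma_X=3$ and $\sigma_{X'}=14$. The left sides of \eqref{LL} and \eqref{D} are, respectively,
\[
\tfrac14(3-14)(2^2-1^2)<0\qquad\text{and}\qquad\tfrac12(3\cdot2-14\cdot1)(2-1)<0 .
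\]
For $X_0=[x,0]$ with $x>0$, the responses are $Y=[x/4,0]$ and $Y'=[x/15,0]$. The left side of \eqref{L2} is then $\frac x2(\frac14-\frac1{15})$, so \eqref{L2} fails for large $x$.

\subsection{A game satisfying only \texorpdfstring{$({\rm L}^2)$}{(L2)}}\label{sec:L2}

Let $g=\frac12(x-\sqrt\sigma)_+^2$. By the table and \eqref{eq:norm}, for every $X_0$ and $T$ we have, almost surely,
\begin{equation}\label{eq:contraction}
|Y-Y'|\le\frac T{1+T}\,\big|\sqrt{\sigma_X}-\sqrt{\sigma_{X'}}\big|\le\frac T{1+T}\,\|X-X'\| .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{L2} holds strictly.

We apply \eqref{eq:test} with $a=2$. Condition \eqref{LL} fails because $g(2,5)=0<g(2,1)$. For $x\ge\sqrt5$ the minimizers are $y=\frac12(x+\sqrt5)$ and $y'=\frac12(x+1)$, so \eqref{S} fails for large $x$. Finally, take $X=[2,0]$ and $X'=3$, so that $\sigma_X=3$ and $\sigma_{X'}=10$. The left side of \eqref{D} is $\frac12(2-\sqrt3)(2-3)<0$.

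\subsection{Higher dimensions and comments}\label{sec:end}

For $d>1$, let $g$ and $\sigma_T$ act on the first coordinate by the same formulas. Optimal players do not move in the other coordinates. Thus every term in the four conditions involves only first coordinates, except for $\|X-X'\|$, which the other coordinates can only increase. The positive statements, including \eqref{eq:contraction}, therefore persist. The violations persist when the other coordinates are set to zero. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
\begin{enumerate}
\item The costs can be made $C^\infty$. Replace $\beta$ by a smooth, non-decreasing, non-constant function that vanishes for $\sigma\le2$. Replace $\frac12x_+^2$ by a smooth convex $q$ with $q(x)=0$ for $x\le0$ and $q'(x)=x$ for $x\ge\frac14$. The same test data give the same violations. In the third game $|y|$ is still non-increasing in $\sigma$. In the fourth, the derivative of $y$ with respect to $\sqrt\sigma$ is $Tq''/(1+Tq'')$. Since $q''$ is bounded, \eqref{eq:contraction} holds with another constant less than $1$.

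\item The flat part of $\beta$ has a purpose. For the coupling $g=f(x)\sigma$, $\sigma_T(m)=\int f\,dm$, adding the optimality inequalities for $Y$ and $Y'$ gives $(f(Y)-f(Y'))(\sigma_X-\sigma_{X'})\le0$. So \eqref{S} is automatic when responses are minimizers. The cubic example in \cite[Section 4.1]{GM} has this form, and it relies on admitting critical points.

\item Here, as in \cite{GM}, condition \eqref{S} refers to the given factorization of $G$. By \eqref{eq:norm} and \eqref{eq:contraction}, the game of Section \ref{sec:L2} satisfies \eqref{S} for the parameter $\sqrt{\sigma_T}$. Such dependence is unavoidable for convex costs on $\R$. Indeed, \cite{GM} allows Hilbert-valued parameters, so one may use the quantile function of $m$. Since the minimizer is non-decreasing in $x$, condition \eqref{S} for this parameter is just \eqref{L2} restricted to non-decreasing functions $X_0,X,X'$ of one uniform random variable.
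\end{enumerate}
\end{remark}

\appendix

\section{Multiple optimizers for a non-convex final cost}\label{sec:appendix}

The proof of Theorem \ref{thm:ties} in \cite{GM} uses coercivity estimates for an auxiliary vector field and the Browder--Minty theorem. The statement also follows from Wang's characterization of single-valued proximal mappings \cite{W}; see \cite{VH,RS} for infinite-dimensional results. The direct proof below adapts the classical largest-empty-ball proof of Motzkin's theorem on nearest points (see \cite[Section 2.1]{H}), with the limiting step familiar from Danskin's theorem \cite{Da}. We claim no novelty for the idea.

\begin{proof}[Proof of Theorem \ref{thm:ties}]
A continuous function that is not convex is not midpoint convex. After a translation and the addition of a constant, we may therefore assume that $\phi(0)=0$ and $\phi(h)+\phi(-h)=-2\delta<0$ for some $h$. Fix $t\ge t^*:=|h|^2/\delta$, and set
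\[
\psi(y)=\tfrac12|y|^2+t\phi(y),\qquad R(x)=\max_{y\in\R^d}\,\{x\cdot y-\psi(y)\}.
\]
The maximum is attained because $\phi$ is continuous and bounded below, and the maximizers are exactly the minimizers in the statement. Averaging over $y=\pm h$ gives $R\ge t\delta-\frac12|h|^2>0$. Hence $0$ is never a maximizer.

The function $R$ is finite and convex, and $R(x)\ge|x|-\max_{|y|=1}\psi(y)$. So $R$ attains its minimum at some point $x$. Let $y$ be a maximizer for $x$, and for $0<s\le1$ let $y_s$ be a maximizer for $x-sy$. Then
\[
R(x)\le R(x-sy)=x\cdot y_s-\psi(y_s)-s\,y\cdot y_s\le R(x)-s\,y\cdot y_s,
\]
so $y\cdot y_s\le0$. The points $y_s$ are bounded, because $\psi(y_s)\le(x-sy)\cdot y_s$ and $\psi$ grows at least quadratically. By continuity, any limit point $y'$ as $s\to0$ is a maximizer for $x$. Since $y\cdot y'\le0<|y|^2$, we have $y'\ne y$.
\end{proof}

\end{document}
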